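# An elementary proof of the exact sequences for motivic multiple zeta values in depths two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Li described depth-graded motivic multiple zeta values in depths two and three by short exact sequences involving period polynomials. His proof in depth three rests on Goncharov's work on the Voronoi complex and the cohomology of $GL_3(\mathbb Z)$. We give a short proof that uses only polynomials. Its two main steps are the maximum modulus principle on a polydisc and the solution of one functional equation by finite differences.

## 1. The theorem and what is new

Let $\mathcal A$ be the algebra of motivic multiple zeta values modulo $\zeta^{\mathfrak m}(2)$, and write $\mathrm{gr}_r=\mathrm{gr}^{\mathfrak D}_r\mathcal A$ for its depth-graded pieces. Let $\mathrm{gr}_r^{\rm odd}$ be the span of the $\zeta^{\mathfrak m}(n_1,\dots,n_r)$ with all $n_i\ge3$ odd. The space $\mathrm{gr}_1=\mathrm{gr}_1^{\rm odd}$ has basis $\zeta^{\mathfrak m}(3),\zeta^{\mathfrak m}(5),\dots$. All duals are graded duals.

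Put $V=x^2\mathbb Q[x^2]$, and regard elements of $V^{\otimes r}$ as polynomials in $r$ variables. The space $P$ of *restricted even period polynomials* consists of the $p\in V\otimes V$ with
$$p(x,y)+p(x-y,x)-p(x-y,y)=0.$$
Exchanging $x$ and $y$ and adding shows that $p$ is antisymmetric. Thus $P\subset\Lambda^2V$, and
$$p(x,y)=p(x-y,y)+p(x,x-y).\tag{1}$$

The motivic derivations $\partial_n$ ($n\ge3$ odd) define
$$\tilde\partial:\mathrm{gr}_r\to\mathrm{gr}_1\otimes\mathrm{gr}_{r-1},\qquad \xi\mapsto\sum_n\zeta^{\mathfrak m}(n)\otimes\partial_n\xi .$$
Let $v:\mathrm{gr}_1\otimes\mathrm{gr}_1\to P^\vee$ send $\zeta^{\mathfrak m}(m)\otimes\zeta^{\mathfrak m}(n)$ to the functional "coefficient of $x^{m-1}y^{n-1}$". Put $D=(v\otimes1)(1\otimes\tilde\partial)$.

**Theorem** (Li [L, Theorems 1.3, 1.5(i), 1.6]).

(a) *We have $\mathrm{gr}_2^{\rm odd}=\mathrm{gr}_2$, and the following sequence is exact:*
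$$0\to\mathrm{gr}_2\xrightarrow{\tilde\partial}\mathrm{gr}_1\otimes\mathrm{gr}_1\xrightarrow{v}P^\vee\to0 .$$

(b) *The following sequence is exact:*
$$0\to\mathrm{gr}_3\xrightarrow{\tilde\partial}\mathrm{gr}_1\otimes\mathrm{gr}_2\xrightarrow{D}P^\vee\otimes\mathrm{gr}_1\to0 .$$

*In particular, $\tilde\partial$ is injective on $\mathrm{gr}_3^{\rm odd}$, and $D$ maps $\mathrm{gr}_1^{\rm odd}\otimes\mathrm{gr}_2^{\rm odd}$ onto $P^\vee\otimes\mathrm{gr}_1^{\rm odd}$.*

Li also states results for general depth that are conditional on open conjectures. They are not treated here.

**Previous proofs.** The period relations in depth two were found by Ihara and Takao. Li deduces (a) from work of Schneps [S], Gangl–Kaneko–Zagier [GKZ] and Baumard–Schneps [BS].

He deduces (b) from Goncharov's theorem on the dihedral Lie coalgebra in depth three [G1, G2]. Goncharov identifies the relevant cochain complex with a modular complex and compares it with the Voronoi complex of $SL_3(\mathbb R)/SO_3$. He then computes $H^*(GL_3(\mathbb Z),\mathrm{Sym}^k)$ using the cohomology theory of arithmetic groups. This is the only earlier proof of (b) that I know.

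Ihara and Ochiai [IO] related the dimension of the depth three double shuffle space to invariants of reflection groups. That dimension alone does not give (b). Ternary polynomial relations connected with cusp forms are also studied in a recent preprint of Ilin and Ono [IlO], which I know only from excerpts and do not use.

**What is new.** The contribution is the proof. Goncharov's theorem is replaced by two direct arguments, Propositions 4 and 5. No Voronoi complex, group cohomology or modular form is used, and neither are the results of the papers just cited. The only inputs are the standard facts (F1)–(F4) below, which hold in every depth.

Some ideas are borrowed. The periodicity argument in Lemma 2 is classical for period polynomials (compare [BS, T]). Counting with reflection invariants, as in §6, is the idea of [IO]. Proposition 5 was suggested by Goncharov's picture, in which it corresponds to the vanishing of $H^1$.

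## 2. Standard facts

The motivic Lie algebra $\mathfrak g$ is a subalgebra of the free Lie algebra on $e_0,e_1$ equipped with the Ihara bracket. It is filtered by depth, the degree in $e_1$. Let $\mathfrak d=\bigoplus\mathfrak d_r$ be the associated graded Lie algebra, and let $U=\bigoplus U_r$ be the enveloping algebra of $\mathfrak d$. Encode the word $e_0^{a_0}e_1\cdots e_1e_0^{a_r}$ as $y_0^{a_0}\cdots y_r^{a_r}$.

For (F1)–(F3), see [DG], [B1] and [B2, §§2–6]. Fact (F4) is the parity theorem; see [IKZ, Corollary 8] and [B2].

**(F1)** $\mathfrak g$ is generated by elements $\sigma_n$ of weight $n=3,5,\dots$, with depth one term $(y_1-y_0)^{n-1}$. Thus $\mathfrak d_1=V$, where $f\in V$ stands for $f(y_1-y_0)$.

**(F2)** A homogeneous Lie element $f$ of depth $r$ acts on a polynomial $g$ of depth $s$ by
$$\begin{aligned}f\circ g={}&\sum_{i=0}^s f(y_i,\dots,y_{i+r})\,g(y_0,\dots,y_i,y_{i+r+1},\dots,y_{r+s})\\&+(-1)^{\deg f+r}\sum_{i=1}^s f(y_{i+r},\dots,y_i)\,g(y_0,\dots,y_{i-1},y_{i+r},\dots,y_{r+s}).\end{aligned}$$
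The Ihara bracket is $\{f,g\}=f\circ g-g\circ f$.

**(F3)** $\mathrm{gr}_r$ is dual to $U_r$. The value of $u\in U_r$ on $\zeta^{\mathfrak m}(n_1,\dots,n_r)$ is the coefficient of $y_1^{n_1-1}\cdots y_r^{n_r-1}$ in $u\circ1$. The map $\tilde\partial$ is the transpose of the multiplication $V\otimes U_{r-1}\to U_r$.

**(F4)** $\mathfrak d_r$ vanishes in weight $N$ unless $N\equiv r\pmod2$.

By (F3), the two sequences of the theorem are the transposes of
$$0\to P\to V\otimes V\to U_2\to0,\tag{2}$$
$$0\to P\otimes V\to V\otimes U_2\to U_3\to0.\tag{3}$$

**Lemma 1.** *For $r=2,3$, the space $\mathfrak d_r$ is spanned by brackets of $r$ elements of $V$.*

*Proof.* Let $\xi\in\mathfrak g$ have weight $N$ and a nonzero leading term of depth $r$. Then $N\equiv r\pmod 2$ by (F4). Write $\xi$ as a Lie polynomial in the $\sigma_n$. Their weights are odd, so only brackets of length $\equiv r\pmod 2$ occur. Length one does not occur, because $\xi$ has no depth one term. So all lengths are at least $r$. A bracket of length $\ell$ has depth at least $\ell$, so only length $r$ contributes to the leading term. ∎

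We will twice describe linear forms by generating functions. Let $\lambda$ be a linear form on the translation-invariant homogeneous polynomials of degree $k$ in $y_0,\dots,y_r$, extended by zero to other degrees. Its *symbol* is
$$Z(u_0,\dots,u_r)=\lambda\big(e^{u_0y_0+\dots+u_ry_r}\big),\qquad u_0+\dots+u_r=0 .$$
Since $k$-th powers of linear forms span, $\lambda\mapsto Z$ is a bijection onto the forms of degree $k$ on this hyperplane. It is compatible with permutations of the indices.

## 3. Depth two

Write $f_{ij}=f(y_i-y_j)$. For $f,g\in V$, (F2) gives $f\circ g=f_{01}g_{02}+f_{12}g_{01}-f_{12}g_{02}$. So if $u\in U_2$ is the image of $F\in V\otimes V$, then
$$(u\circ1)(0,x,y)=F^\sharp(x,y):=F(x,y)+F(x-y,x)-F(x-y,y).$$
By (F3), $u=0$ exactly when $F^\sharp=0$, that is, when $F\in P$. With Lemma 1, this proves that (2) is exact and that $\mathfrak d_2=\Lambda^2V/P$.

Let $E$ be the span of the alternating, translation-invariant forms of even degree in $y_0,y_1,y_2$. Then $\mathfrak d_2\subset E$, because
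$$\{f,g\}=\sum_{i\in\mathbb Z/3}f_{i,i+1}\,(g_{i,i+2}-g_{i+1,i+2}).\tag{4}$$
Call the monomials $x^{2i}y^{2j}$ with $i,j\ge1$ *even monomials*.

**Lemma 2.** *If $h\in E$ and $z(x,y)=h(0,x,y)$ contains no even monomial, then $h=0$.*

*Proof.* The polynomial $z$ has only terms of even degree, and it vanishes at $x=0$ and at $y=0$. So it is odd in each variable. Hence
$$z(x,y)=-h(x,0,y)=-z(-x,y-x)=z(x,y-x).$$
A polynomial that is periodic in $y$ does not depend on $y$. Thus $z=z(x,0)=0$. ∎

*End of the proof of (a).* Suppose that $u\in U_2$, represented by $F$, annihilates $\mathrm{gr}_2^{\rm odd}$. Then $F^\sharp$ contains no even monomial. But
$$F^\sharp(x,y)+F^\sharp(y,x)=F(x,y)+F(y,x),$$
and the right side consists of even monomials. So $F$ is antisymmetric and $u\in\mathfrak d_2$. Lemma 2 gives $u=0$. Hence $\mathrm{gr}_2^{\rm odd}=\mathrm{gr}_2$. ∎

**Lemma 3.** $\mathfrak d_2=E$.

*Proof.* Take a linear form on a graded piece of $E$ that annihilates $\mathfrak d_2$. Extend it by antisymmetrization to a linear form $\lambda$, whose symbol $Z$ is then alternating. Substitute the generating series $f=e^{ax}+e^{-ax}$ and $g=e^{bx}+e^{-bx}$ in the right side of (4), and apply $\lambda$. The result is
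$$6\lambda(f_{01}g_{02})=6\sum_{\epsilon,\eta=\pm1}Z(-\epsilon a-\eta b,\ \epsilon a,\ \eta b).$$
Therefore $Z(-a-b,a,b)$ contains no even monomial. Lemma 2, applied to $Z(y_2-y_1,\,y_0-y_2,\,y_1-y_0)\in E$, gives $Z=0$. ∎

## 4. The maximum principle

The idea of the next proof is that, among three unit complex numbers taken up to sign, some two make an angle of at most $60^\circ$. Applying (1) to that pair does not leave the unit polydisc.

**Proposition 4.** $(P\otimes V)\cap(V\otimes P)=0$.

*Proof.* Let $F(x,y,z)$ be a homogeneous element of the intersection. It is alternating, even in each variable and divisible by $x^2y^2z^2$. Hence $F=\Delta G$, where
$$\Delta=x^2y^2z^2(x^2-y^2)(y^2-z^2)(z^2-x^2)$$
and $G$ is a symmetric polynomial in $x^2,y^2,z^2$. Put $u=x-y$. Dividing (1) by $\Delta(x,y,z)$ gives
$$G(x,y,z)=c_1\,G(u,y,z)+c_2\,G(x,u,z),\tag{5}$$
where
$$c_1=\frac{u\,(x-2y)(z^2-u^2)}{x\,(x+y)(z^2-x^2)},\qquad c_2=\frac{u\,(2x-y)(z^2-u^2)}{y\,(x+y)(z^2-y^2)} .$$

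Let $M$ be the maximum of $|G|$ on the closed unit polydisc in $\mathbb C^3$. It is attained on the torus $|x|=|y|=|z|=1$.

Consider any point of the torus at which $x^2,y^2,z^2$ are distinct. These three numbers cut the circle into three arcs, the shortest of length $2\theta\le2\pi/3$. The value of $|G|$ is unchanged by permutations, sign changes and a common rotation of the variables. So we may assume
$$x=e^{i\theta/2},\qquad y=e^{-i\theta/2},\qquad z^2=e^{i\omega},\qquad 3\theta\le\omega\le2\pi-3\theta .$$
Put $s=2-2\cos\theta\in(0,1]$. Then $u^2=-s$, so both points on the right of (5) lie in the polydisc. Moreover
$$|x+y|^2=4-s,\qquad|x-2y|^2=|2x-y|^2=1+2s,$$
$$\min\big(|z^2-x^2|,\ |z^2-y^2|\big)\ge|x^2-y^2|=|u|\,|x+y|,$$
$$|z^2-u^2|^2=1+s^2+2s\cos\omega\le1+s^2+2s\cos3\theta=(1-s)^2(1+4s-s^2).$$
The last equality uses $2\cos3\theta=(2-s)^3-3(2-s)$. By the inequality of arithmetic and geometric means,
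$$|c_j|\le\frac{(1-s)\sqrt{(1+2s)(1+4s-s^2)}}{4-s}\le\frac{(1-s)(1+3s)}{3}\le\frac49\qquad(j=1,2).$$
By (5), $|G|\le\frac89M$ on a dense subset of the torus. Hence $M\le\frac89M$, and $F=0$. ∎

## 5. A functional equation

Fix an even $k>0$. Let $\mathcal W$ be the space of forms of degree $k$ on the hyperplane $t+a+b+c=0$. Call $Z\in\mathcal W$ *dihedral* if
$$Z(t,a,b,c)=Z(a,b,c,t)=Z(t,c,b,a).$$
The group $S_4$ acts on $\mathcal W$ in two ways. It permutes $t,a,b,c$. It also permutes $w_0,\dots,w_3$, where
$$(t,a,b,c)=(w_1-w_0,\ w_2-w_1,\ w_3-w_2,\ w_0-w_3).$$

**Proposition 5.** *Let $Z\in\mathcal W$ be dihedral. Suppose that, whenever $\alpha+\beta+\gamma=0$,*
$$\sum_{\mathrm{cyc}(\alpha,\beta,\gamma)}\ \sum_{\pm}\big[Z(\pm t,\alpha\mp t,\beta,\gamma)-Z(\pm t,\alpha\mp t,\gamma,\beta)\big]=0.\tag{6}$$
*Then $Z$ is the sum of a form symmetric in $t,a,b,c$ and a form symmetric in $w_0,\dots,w_3$.*

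*Proof.* Define three involutions of the hyperplane by sending $(t,a,b,c)$ to
$$\iota_a:\ (-t,a,b+t,c+t),\qquad\iota_b:\ (-t,a+t,b,c+t),\qquad\iota_c:\ (-t,a+t,b+t,c).$$
Note that $\iota_b$ is the exchange of $w_0$ and $w_1$.

**Step 1. There is $\psi\in\mathcal W$, symmetric in $a,b,c$, such that $Z-\psi$ is invariant under $\iota_b$.**

For $j\in\{a,b,c\}$, let $Z_j$ be $Z$ with the letter $j$ placed opposite $t$:
$$Z_a=Z(t,c,a,b),\qquad Z_b=Z(t,a,b,c),\qquad Z_c=Z(t,b,c,a).$$
Define affine involutions $R_j$ of $\mathcal W$ by
$$(R_j\psi)(p)=\psi(\iota_jp)+Z_j(p)-Z_j(\iota_jp).$$
Then $R_j\psi=\psi$ says that $Z_j-\psi$ is $\iota_j$-invariant. It suffices to find a common fixed point of the three $R_j$. Indeed, permuting $a,b,c$ permutes the $R_j$, so we can then average over $S_3$.

For $\alpha+\beta+\gamma=0$, put
$$p_a^\pm=(\pm t,\alpha\mp t,\beta,\gamma),\quad p_b^\pm=(\pm t,\alpha,\beta\mp t,\gamma),\quad p_c^\pm=(\pm t,\alpha,\beta,\gamma\mp t).$$
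These points form a hexagon
$$p_a^+\xrightarrow{\iota_b}p_c^-\xrightarrow{\iota_a}p_b^+\xrightarrow{\iota_c}p_a^-\xrightarrow{\iota_b}p_c^+\xrightarrow{\iota_a}p_b^-\xrightarrow{\iota_c}p_a^+ .$$
Following it, we find that the value of $(R_bR_aR_c)^2\psi-\psi$ at $p_a^+$ is
$$\sum_\pm\big[(Z_b-Z_c)(p_a^\pm)+(Z_c-Z_a)(p_b^\pm)+(Z_a-Z_b)(p_c^\pm)\big].$$
This is the left side of (6). Since $p_a^+$ is an arbitrary point, $(R_bR_aR_c)^2=1$. Equivalently, $\tau=R_bR_a$ and $\tau'=R_cR_a$ commute.

Use $(t,b,c)$ as coordinates, and put
$$\delta_b\psi=\psi(t,b-t,c)-\psi,\qquad\delta_c\psi=\psi(t,b,c-t)-\psi .$$
Then $\tau\psi=\psi+\delta_b\psi+\tau(0)$ and $\tau'\psi=\psi+\delta_c\psi+\tau'(0)$. Both $\tau(0)$ and $\tau'(0)$ are divisible by $t$, because each $\iota_j$ is the identity on $t=0$.

Since $\delta_b(b^n)=-ntb^{n-1}+\cdots$, the image of $\delta_b$ consists of all multiples of $t$ in $\mathcal W$. So $\tau$ has a fixed point $\psi_0$. As $\tau'\psi_0$ is another fixed point of $\tau$, the difference $\tau'\psi_0-\psi_0$ is killed by $\delta_b$ and does not depend on $b$. It is divisible by $t$, so it equals $-\delta_c\psi_1$ for some form $\psi_1(t,c)$. Then $\psi_2=\psi_0+\psi_1$ is fixed by both $\tau$ and $\tau'$.

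The involution $R_a$ conjugates $\tau$ and $\tau'$ to their inverses, so it preserves their common fixed set. The midpoint $\frac12(\psi_2+R_a\psi_2)$ is therefore fixed by $R_a,\tau,\tau'$, and hence by all three $R_j$.

**Step 2. After subtracting a multiple of $t^k$, the form $\psi$ is symmetric in all four variables.**

The form $\varphi=Z-\psi$ is invariant under $(w_0\,w_1)$ and under $a\leftrightarrow c$. Since $k$ is even, the latter acts as $(w_0\,w_1)(w_2\,w_3)$. So the value of $\varphi$ at a permuted tuple $(w_i,w_j,\dots)$ depends only on the set $\{i,j\}$. Call it $\varphi_{ij}$. Cyclic invariance of $Z$ gives
$$Z=\varphi_{01}+\psi(t,a,b,c)=\varphi_{12}+\psi(a,b,c,t)=\varphi_{23}+\psi(b,c,t,a).$$

Define a polynomial $X$ in three independent variables by
$$X(t,a,b-c)=\psi(t,a,b,c)-\psi(a,t,b,c).$$
It is antisymmetric in its first two arguments and even in the third. The identities for $Z$ become
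$$\varphi_{12}-\varphi_{01}=X(t,a,b-c),\qquad\varphi_{23}-\varphi_{01}=X(t,b,a-c).\tag{7}$$
The form $\varphi_{23}-\varphi_{01}$ is invariant under $(w_0\,w_1)$, which negates $t$ and fixes $b$ and $a-c$. Hence $X$ is even in each argument.

Put $m=-t-a$ and $d=b-c=2w_3-w_0-w_2$. Summing the first identity of (7) over the cyclic permutations of $w_0,w_1,w_2$ gives
$$X(t,a,d)+X(a,m,d+a)+X(m,t,d-t)=0.\tag{8}$$
Let $Y(a,m,d)=X(a,m,d+a)-X(a,m,d-a)$, which is odd in $a$. Subtracting from (8) the same equation with $d$ replaced by $-d$, we get
$$Y(a,m,d)=-Y(t,m,d)=Y(a+m,m,d).$$
So $Y$ is both periodic and odd in $a$, and $Y=0$. This says that $X$ is periodic in its third argument, so $X=X(t,a)$ does not depend on that argument.

The definition of $X$ now gives $X(t,a)+X(a,b)+X(b,t)=0$. Setting $b=0$ yields $X(t,a)=\kappa(t^k-a^k)$ for a constant $\kappa$. Thus $\psi-\kappa t^k$ is symmetric in $t,a,b,c$.

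The remainder $Z-(\psi-\kappa t^k)=\varphi+\kappa t^k$ is invariant under the cyclic shift of the $w_i$ and under $(w_0\,w_1)$. These generate $S_4$. ∎

## 6. Proof of (b)

Let $L=\mathrm{Lie}(V)/(P)$, graded by bracket length. By §3 there is a homomorphism $L\to\mathfrak d$ that is bijective in depths one and two. By Lemma 1 it is surjective in depth three. We show that it is bijective there by comparing dimensions.

For a graded space $S$, write $[S]=\sum_n\dim(S_{\text{degree }2n})\,q^n$. Put $\Pi=(1-q)(1-q^2)(1-q^3)$.

**The dimension of $L_3$.** By the Jacobi identity,
$$L_3=(V\otimes\Lambda^2V)/(\Lambda^3V+V\otimes P).$$
An alternating element of $V\otimes P$ also lies in $P\otimes V$, so the sum is direct by Proposition 4. By Lemma 3, $\Lambda^2V/P\cong E$.

Translation-invariant symmetric polynomials in three variables are freely generated by forms $I_2,I_3$ of degrees $2,3$. So $E$ is the Vandermonde determinant times $I_3\,\mathbb Q[I_2,I_3^2]$. Therefore
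$$[L_3]=[V][E]-[\Lambda^3V]=\frac{q}{1-q}\cdot\frac{q^3}{(1-q)(1-q^3)}-\frac{q^6}{\Pi}=\frac{q^4+q^5-q^6}{\Pi}.\tag{9}$$

**A lower bound for $\mathfrak d_3$.** For $f\in V$ and $h\in E=\mathfrak d_2$, write $h_{ijl}=h(y_i,y_j,y_l)$. Then (F2) gives
$$\{f,h\}=\sum_{i\in\mathbb Z/4}f_{i,i+1}\,(h_{i,i+2,i+3}-h_{i+1,i+2,i+3}).\tag{10}$$
Let $\lambda$ have a dihedral symbol $Z$ of even degree $k>0$, and suppose that $\lambda$ annihilates $\mathfrak d_3$. In the right side of (10), substitute the generating series
$$f=e^{tx}+e^{-tx},\qquad h=\sum_{\pi\in S_3}\mathrm{sgn}(\pi)\,e^{\alpha y_{\pi(0)}+\beta y_{\pi(1)}+\gamma y_{\pi(2)}}\qquad(\alpha+\beta+\gamma=0),$$
and apply $\lambda$. By dihedral symmetry the eight terms contribute equally. The result is $-8\lambda(f_{01}h_{123})$, which is $-8$ times the left side of (6).

This expression vanishes, for the following reasons.

- The odd-degree part of $h$ contributes nothing, since $k$ is even.
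- The constant term of $f$ contributes the value at $t=0$, which is zero because $Z(0,\alpha,\beta,\gamma)=Z(0,\gamma,\beta,\alpha)$.
- All other terms are values of $\lambda$ on $\{V,E\}\subset\mathfrak d_3$.

So $Z$ satisfies (6). By Proposition 5, it is a sum of invariants of the two actions of $S_4$.

It remains to count these spaces. In the coordinates $t+a,\ a+b,\ t+b$, a form of even degree is dihedral exactly when it is even in each coordinate and symmetric in the first two. The dihedral forms thus have series $1/\big((1-q)^2(1-q^2)\big)$. Each action of $S_4$ is the standard reflection representation, with basic invariants of degrees $2,3,4$. So its invariants of even degree have series $1/\Pi$.

In each positive degree, $\dim\mathfrak d_3$ is at least the dimension of the space of dihedral forms minus the dimension of the subspace annihilating $\mathfrak d_3$. Hence, coefficient by coefficient,
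$$[\mathfrak d_3]\ \ge\ 1+\frac1{(1-q)^2(1-q^2)}-\frac2\Pi=\frac{q^4+q^5-q^6}{\Pi},\tag{11}$$
where the initial $1$ makes the constant term zero.

**Conclusion.** By (9) and (11), the surjection $L_3\to\mathfrak d_3$ is bijective. So in depths at most three, $U$ agrees with the enveloping algebra $T(V)/(P)$ of $L$. In particular,
$$V\otimes U_2=V^{\otimes3}/(V\otimes P),\qquad U_3=V^{\otimes3}/(P\otimes V+V\otimes P).$$
Thus (3) is exact in the middle and on the right. The kernel of its first map is $(P\otimes V)\cap(V\otimes P)$, which is zero by Proposition 4. So (3) is exact, and its transpose is (b). ∎
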